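\documentclass[twocolumn,aps,pre,nofootinbib]{revtex4-2}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathds{1}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Cg}{C_{\mathrm{geo}}}
\newcommand{\Ct}{C_{\mathrm{tr}}}

\begin{document}

\title{Universal bounds on coherence and correlations from genuine quantum superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genuine quantum superposition is measured by the off-diagonal \(l_1\) norm \(g\) of the biorthogonal matrix of a state. It has been proposed as the form of nonclassicality that contains coherence and quantum correlations. In this paper, we prove this proposal as a set of inequalities that hold for all states, dimensions and overlaps. The geometric coherence in the L\"{o}wdin basis is at most \(1-1/\mathcal{N}\), where \(\mathcal{N}\le 1+3g\) is the full \(l_1\) norm of the biorthogonal matrix, and this bound is attained. For \(g\le1\), the largest trace-distance coherence is, up to universal constants, \(g\ln(2+\min\{d,\ln\kappa,1/g\})\), where \(d\) is the dimension and \(\kappa\) is the condition number of the Gram matrix. In product bases, the same upper bounds hold for discord and entanglement. Finally, we settle the question of converting genuine superposition into coherence. For a nonorthogonal basis, no channel does so faithfully without enlarging the space, whereas a random choice between two generalized L\"{o}wdin bases does.
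\end{abstract}

\maketitle

\section{Introduction}\label{Sec::Intro}

Coherence, discord and entanglement form a hierarchy. A state that is diagonal in an orthonormal product basis is classically correlated, and a classically correlated state is separable. When all three are measured by the same distance, coherence therefore bounds discord, and discord bounds entanglement~\cite{Modi,Yao,Streltsov}.

The hierarchy does not extend to the usual resource theory of superposition, whose free states are the mixtures of a nonorthogonal basis~\cite{Theurer}. Consider the two-qubit state
\begin{equation}\label{Eq::Example}
p\,|a_1b_1\rangle\langle a_1b_1|+(1-p)\,|a_2b_2\rangle\langle a_2b_2| ,
\end{equation}
with \(0<p<1\) and \(\langle a_1|a_2\rangle=\langle b_1|b_2\rangle=r\in(0,1)\). It is free in the basis \(\{|a_jb_k\rangle\}\), yet it is discordant. Starting from this observation, Pusuluk~\cite{Pusuluk} represented states by their biorthogonal matrices and introduced \textit{genuine quantum superposition}, the sum \(g\) of the moduli of the off-diagonal elements. For state~(\ref{Eq::Example}), \(g=2r+r^2\). The measure has since been applied to aromaticity~\cite{Yesiller}.

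The main claim of Ref.~\cite{Pusuluk} is that genuine superposition always contains coherence and correlations. It is supported there by examples, and no inequality between these quantities is given. Does a small \(g\) force small coherence and discord? Does it still do so when the basis is large or almost linearly dependent, as orbital bases often are? And, as asked at the end of that paper, is there a generalized L\"{o}wdin transformation that turns all genuine superposition into coherence?

Here, we answer the three questions. Theorem~5 bounds the geometric coherence in the L\"{o}wdin basis by \(3g/(1+3g)\), whatever the dimension and the overlaps. Theorem~6 determines the largest trace-distance coherence, up to universal constants, as a joint function of \(g\), the dimension, and the conditioning of the basis. In particular, \(g\ln(1/g)\) is the optimal universal order as \(g\to0\). Corollary~7 carries the upper bounds over to discord and entanglement, and Theorem~8 solves the conversion problem. The main technical step is a matrix inequality, Theorem~4, which may be of separate interest.

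\section{Definitions and Motivation}\label{Sec::Def}

Let \(\{|c_j\rangle\}_{j=1}^d\) be a basis of unit vectors, with Gram matrix \(G_{jk}=\langle c_j|c_k\rangle\) and dual basis defined by \(\langle c_j^\perp|c_k\rangle=\delta_{jk}\). We write
\begin{equation}
T=G^{1/2},\quad \kappa=\frac{\lambda_{\max}(G)}{\lambda_{\min}(G)},\quad \mu=\max_{j\neq k}|G_{jk}| .
\end{equation}
The L\"{o}wdin basis~\cite{Lowdin} is the orthonormal basis \(|l_j\rangle=\sum_i(T^{-1})_{ij}|c_i\rangle\). A density operator \(\hat\rho\) has a biorthogonal matrix \(\rho_{BO}\) with elements \(\bar\rho_{jk}=\langle c_j^\perp|\hat\rho|c_k\rangle\), and a L\"{o}wdin matrix \(\rho_{LO}\) with elements \(\tilde\rho_{jk}=\langle l_j|\hat\rho|l_k\rangle\). They are related by~\cite{Pusuluk}
\begin{equation}\label{Eq::Similar}
\rho_{BO}=T^{-1}\rho_{LO}\,T .
\end{equation}
The diagonal elements \(w_j=\bar\rho_{jj}\) are the Chirgwin--Coulson weights~\cite{CC}. They sum to one, but may be negative or complex. With \(l_1[X]=\sum_{j\ne k}|X_{jk}|\), we set
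\begin{equation}
g=l_1[\rho_{BO}],\qquad \mathcal N=\sum_{j,k}|\bar\rho_{jk}| .
\end{equation}
Thus \(\mathcal N=1+g\) when the weights are nonnegative.

Schatten norms are denoted by \(\|\cdot\|_p\) and the operator norm by \(\|\cdot\|\). Also, \(\re X=(X+X^\dagger)/2\) and \(\im X=(X-X^\dagger)/2i\). The geometric and trace-distance coherences of a density matrix are
\begin{equation}
\begin{aligned}
\Cg(\rho)&=1-\max_\delta\|\rho^{1/2}\delta^{1/2}\|_1^2 ,\\
\Ct(\rho)&=\min_\delta\|\rho-\delta\|_1 ,
\end{aligned}
\end{equation}
where \(\delta\) runs over diagonal density matrices. The letter \(K\) and the symbol \(O(\cdot)\) involve only universal constants, which may change from line to line.

\medskip
\textbf{Lemma 1.} Let \(\sigma\ge0\) be the diagonal matrix with \(\sigma_{jj}=\langle c_j|\hat\rho|c_j\rangle\). Then
\begin{gather}
\sum_j|w_j-\sigma_{jj}|\le\mu g,\qquad \|\rho_{BO}-\sigma\|_1\le2g, \label{Eq::Sigma}\\
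\mathcal N\le1+(1+2\mu)g\le1+3g . \label{Eq::N}
\end{gather}
Moreover, \(\mathrm{diag}(w_j)\) is the biorthogonal matrix of a Hermitian operator if and only if the \(w_j\) are real and \(w_j=w_k\) whenever \(G_{jk}\ne0\).

\medskip
\textbf{Proof.} From \(\hat\rho|c_j\rangle=\sum_k\bar\rho_{kj}|c_k\rangle\) we get \(\sigma_{jj}=w_j+\sum_{k\ne j}G_{jk}\bar\rho_{kj}\). This gives the first inequality. The second follows because the trace norm is at most the sum of the moduli of all elements. Since \(\sigma_{jj}\ge0\), we have \(|w_j|-\re w_j\le2|w_j-\sigma_{jj}|\), and summing over \(j\) yields Eq.~(\ref{Eq::N}). Finally, an operator is Hermitian exactly when \(G\) times its biorthogonal matrix is Hermitian. For a diagonal matrix, this reads \(G_{jk}w_k=w_j^*G_{jk}\). \hfill\(\square\)

\medskip
A small \(g\) thus means that \(\rho_{BO}\) is close to a positive diagonal matrix. The difficulty is to transfer this property to \(\rho_{LO}\), because the similarity~(\ref{Eq::Similar}) can magnify a perturbation by a factor \(\sqrt\kappa\).

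\section{Overview of Earlier Results}\label{Sec::Overview}

\subsection{Superposition and Coherence}

For an orthonormal basis, \(g\) is the \(l_1\) norm of coherence~\cite{Baumgratz}. It then bounds the robustness of coherence~\cite{Piani}, from which \(\Cg\le g/(1+g)\) follows. This route is closed for nonorthogonal bases. We show in Sec.~\ref{Sec::Trace} that \(g\) gives no dimension-free bound on the \(l_1\) coherence of pure states, which equals their robustness~\cite{Piani}.

The closest subsequent work is due to Torun, who related maximal superposition to maximal L\"{o}wdin coherence~\cite{Torun1,Torun3} and used the L\"{o}wdin matrix to quantify resources~\cite{Torun2}. In Ref.~\cite{Torun4}, he showed that no orthonormal basis makes all mixtures of the \(|c_j\rangle\) incoherent, and converted superposition into coherence by a stochastic orthogonalization. These results concern the theory of Ref.~\cite{Theurer}, in which state~(\ref{Eq::Example}) is free. The coherence extracted there vanishes on that state, so it cannot bound discord. We are not aware of an earlier inequality between \(g\) and coherence or correlations for nonorthogonal bases.

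\subsection{Matrix Inequalities}

For Hermitian \(\rho,\sigma\) and \(T>0\), Bhatia, Kittaneh and Li~\cite{BKL}, improving on Ref.~\cite{BDK}, proved
\begin{equation}
\|\rho-\sigma\|_1^2\le\|\rho T-T\sigma\|_1\,\|T^{-1}\rho-\sigma T^{-1}\|_1 .
\end{equation}
Together with Lemma~1, this gives \(\|\rho_{LO}-\sigma\|_1\le2\kappa^{1/4}g\), which becomes empty as the basis approaches linear dependence. One can trade \(\kappa^{1/4}\) for a factor of order \(\ln d\) by the classical estimate for triangular truncation~\cite{KP}. The same logarithm appears in Kahan's work on nearly Hermitian matrices~\cite{Kahan}. Neither estimate uses the positivity of \(\rho\) and \(\sigma\). We shall see that positivity removes the dependence on both \(\kappa\) and \(d\).

\section{Framework of Rotated L\"{o}wdin Bases}\label{Sec::Frame}

\subsection{An Analytic Family of Representations}

For real \(\tau\), the vectors
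\begin{equation}
|l_j^\tau\rangle=\sum_k\big(G^{(-1+i\tau)/2}\big)_{kj}|c_k\rangle
\end{equation}
are orthonormal. We call them a \textit{rotated L\"{o}wdin basis}. In this basis, \(\hat\rho\) has the matrix \(\mathcal U_\tau(\rho_{LO})\), where \(\mathcal U_\tau(X)=T^{-i\tau}XT^{i\tau}\). All these matrices, and \(\rho_{BO}\) too, are values of the entire function \(z\mapsto T^{-z}\rho_{LO}T^z\).

In the rest of this section, \(T\) is any positive definite matrix, with eigenvalues \(t_1\ge\dots\ge t_d\). We put \(L=\ln(t_1/t_d)\) and \(x_{ab}=\ln(t_b/t_a)\). The next lemma collects standard consequences of two Fourier integrals~\cite{Kosaki,BP}. Averages over such rotations are also familiar from trace inequalities~\cite{SBT}.

\medskip
\textbf{Lemma 2.} Let \(\rho\) be Hermitian and \(M=T^{-1}\rho T\). With the probability density \(\beta(\tau)=1/[2\cosh(\pi\tau/2)]\),
\begin{gather}
\rho=\int\beta(\tau)\,\mathcal U_\tau(\re M)\,d\tau , \label{Eq::Average}\\
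\|\mathcal U_\tau(\rho)-\rho\|_1\le|\tau|\,\|\im M\|_1 . \label{Eq::Drift}
\end{gather}

\textbf{Proof.} In the eigenbasis of \(T\), the map \(\mathcal U_\tau\) multiplies the \((a,b)\) element by \(e^{i\tau x_{ab}}\), and
\begin{equation}\label{Eq::Elements}
\begin{aligned}
(\re M)_{ab}&=\rho_{ab}\cosh x_{ab},\\
(\im M)_{ab}&=-i\rho_{ab}\sinh x_{ab}.
\end{aligned}
\end{equation}
Equation~(\ref{Eq::Average}) follows from \(\int\beta(\tau)e^{i\tau x}d\tau=1/\cosh x\). The derivative of \(\mathcal U_\tau(\rho)\) has the elements \(-e^{i\tau x_{ab}}(x_{ab}/\sinh x_{ab})(\im M)_{ab}\). Since \(x/\sinh x\) is the Fourier transform of the probability density \(\pi/[4\cosh^2(\pi\xi/2)]\), this derivative is an average of unitary conjugates of \(-\im M\). Integrating it gives Eq.~(\ref{Eq::Drift}). \hfill\(\square\)

\subsection{Stability of Positivity}

For a matrix function on the unit circle, let \(\nn{X}_p=(\mathbb E\|X\|_p^p)^{1/p}\), where \(\mathbb E\) is the uniform average. Let \(\mathcal H\) be the Hilbert transform, which multiplies the \(n\)th Fourier coefficient by \(-i\,\mathrm{sgn}(n)\). It commutes with taking adjoints and with multiplication by constant matrices. We need three known facts.

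(i) \textit{Factorization}~\cite{Sarason,HP}. A bounded analytic matrix function \(\Phi\) on the disc can be written as \(\Phi=AB\), with \(A,B\) in the Hardy class \(H^2\) and \(\nn{A}_2^2=\nn{B}_2^2=\nn{\Phi}_1\).

(ii) \textit{Powers--St{\o}rmer inequality}~\cite{PS}. For \(X,Y\ge0\), \(\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1\).

(iii) \textit{Riesz inequality} (cf.~Ref.~\cite{Randri}). If \(q\ge2\) is a power of two and \(1/p+1/q=1\), then \(\nn{\mathcal Hu}_p\le q\,\nn{u}_p\).

We recall Cotlar's argument~\cite{Cotlar} for (iii), because the constant matters. For a trigonometric polynomial \(u\) and \(v=\mathcal Hu\), comparing Fourier coefficients gives
\[
v^\dagger v=u^\dagger u+\mathcal H(u^\dagger v+v^\dagger u)-(\mathbb Eu)^\dagger(\mathbb Eu).
\]
Let \(h_q\) be the norm of \(\mathcal H\) for \(\nn{\cdot}_q\). Dropping the last term, we find \(\nn{v}_{2q}^2\le\nn{u}_{2q}^2+2h_q\nn{u}_{2q}\nn{v}_{2q}\), so that \(h_{2q}\le2h_q+1\). Since \(h_2=1\), we get \(h_q\le q-1\), and \(h_p=h_q\) by duality.

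\medskip
\textbf{Lemma 3.} Let \(\Phi\) be a bounded analytic matrix function on the disc such that \(\rho=\Phi(0)\) is a density matrix. If \(0<\epsilon\le1\), \(\nn{\Phi}_1\le1+2\epsilon\) and \(\nn{\im\Phi}_1\le\epsilon\), then
\begin{equation}
\nn{\Phi-\rho}_1\le K\epsilon\ln(2+1/\epsilon).
\end{equation}

\textbf{Proof.} \textit{Step 1: linearization.} Factorize \(\Phi=AB\) by (i). Write \(A=A_0+A_1\) and \(B=B_0+B_1\), where \(A_0,B_0\) are the values at the origin. As \(\|A_0\|_2^2+\|B_0\|_2^2\ge2\|A_0B_0\|_1=2\), Parseval's identity gives
\begin{equation}
\nn{A_1}_2^2+\nn{B_1}_2^2\le4\epsilon .
\end{equation}
Hence \(\Phi-\rho=X+A_1B_1\), with \(X=A_0B_1+A_1B_0\) and \(\nn{A_1B_1}_1\le2\epsilon\). This step is the complex convexity argument of Haagerup and Pisier~\cite{HP}, and by itself it yields a bound of order \(\sqrt\epsilon\).

Put \(Y=\im X\), so that \(\nn{Y}_1\le3\epsilon\). Since \(X\in H^2\) vanishes at the origin, \(X=-\mathcal HY+iY\). It remains to bound \(\nn{\mathcal HY}_1\). Define
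\begin{equation}
\begin{aligned}
\omega&=A_0A_0^\dagger+B_0^\dagger B_0+\id/d ,\\
y&=\omega^{-1/2}(A_0B_1-B_0^\dagger A_1^\dagger)/2i .
\end{aligned}
\end{equation}
The matrix \(\omega>0\) is constant on the circle, and \(\tr\,\omega\le7\). Both \(\omega^{-1/2}A_0\) and \(\omega^{-1/2}B_0^\dagger\) are contractions. Therefore
\begin{equation}\label{Eq::TwoSided}
Y=\omega^{1/2}y+y^\dagger\omega^{1/2},\qquad\nn{y}_2^2\le2\epsilon .
\end{equation}

\textit{Step 2: splitting.} The two terms in Eq.~(\ref{Eq::TwoSided}) may each be much larger than their sum, so we redistribute them. At each point of the circle, set
\begin{equation}
\Omega=\omega+y^\dagger y,\qquad Q=\Omega^{-1/2}\omega^{1/2}.
\end{equation}
A similar operator is used for smoothing in Ref.~\cite{DR}. We have \(\|Q\|\le1\) and \(\|y\,\Omega^{-1/2}\|\le1\). By \(\omega\le\Omega\) and (ii),
\begin{equation}\label{Eq::Gentle}
\|\omega^{1/2}(\id-Q)\|_2\le\|\Omega^{1/2}-\omega^{1/2}\|_2\le\|y\|_2 .
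\end{equation}
Now write \(Y=Y_1+Y_2\), with
\begin{equation}
\begin{aligned}
Y_1&=\omega^{1/2}y(\id-Q),\\
Y_2&=\big(y^\dagger+\omega^{1/2}y\,\Omega^{-1/2}\big)\,\omega^{1/2}.
\end{aligned}
\end{equation}
Because \(Y_1=Y(\id-Q)-y^\dagger\omega^{1/2}(\id-Q)\), Eq.~(\ref{Eq::Gentle}) gives \(\nn{Y_1}_1\le2\nn{Y}_1+\nn{y}_2^2\le8\epsilon\). Thus \(\nn{Y_2}_1\le11\epsilon\). Also, \(\nn{\omega^{-1/2}Y_1}_2\le2\sqrt2\) and \(\nn{Y_2\omega^{-1/2}}_2\le\sqrt2+\sqrt7\). Both \(Z=Y_1\) and \(Z=Y_2^\dagger\) therefore satisfy
\begin{equation}
\nn{Z}_1\le11\epsilon,\qquad\nn{\omega^{-1/2}Z}_2\le5 .
\end{equation}

\textit{Step 3: extrapolation.} Take \(p,q\) as in (iii). Complex interpolation between \(\nn{\cdot}_1\) and \(\nn{\cdot}_2\), applied to the family \(\omega^{-z/2}Z\) at \(z=2/q\), gives
\begin{equation}
\nn{\omega^{-1/q}Z}_p\le(11\epsilon)^{1-2/q}\,5^{2/q}.
\end{equation}
Since \(\omega\) is constant, H\"{o}lder's inequality and (iii) imply
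\begin{equation}
\begin{aligned}
\nn{\mathcal HZ}_1&\le(\tr\,\omega)^{1/q}\,\nn{\mathcal H(\omega^{-1/q}Z)}_p\\
&\le Kq\,\epsilon^{1-2/q}.
\end{aligned}
\end{equation}
Choose the least power of two with \(q\ge\max\{2,\ln(1/\epsilon)\}\). Then \(\epsilon^{-2/q}\le e^2\) and \(q\le2+2\ln(1/\epsilon)\). Adding the bounds for \(Y_1\) and \(Y_2^\dagger\) completes the proof. \hfill\(\square\)

\medskip
\textbf{Theorem 4.} Let \(\rho\) be a density matrix, \(\sigma\ge0\), \(T>0\) and \(\epsilon>0\). If \(\|T^{-1}\rho T-\sigma\|_1\le\epsilon\), then
\begin{equation}\label{Eq::Stability}
\|\rho-\sigma\|_1\le K\epsilon\ln\big(2+\min\{d,L,1/\epsilon\}\big).
\end{equation}

\textbf{Proof.} Let \(M=T^{-1}\rho T\). Then \(\|\re M-\sigma\|_1\le\epsilon\) and \(\|\im M\|_1\le\epsilon\). As \(\tr M=1\), also \(\tr\,\sigma\le1+\epsilon\) and \(\|M\|_1\le1+2\epsilon\). We treat the three entries of the minimum in turn.

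\textit{The entry \(1/\epsilon\).} If \(\epsilon>1\), then \(\|\rho-\sigma\|_1\le2+\epsilon\le3\epsilon\). Otherwise, let \(\Phi(\zeta)=T^{-z}\rho T^z\) with \(z=(4/\pi)\arctan\zeta\), which maps the disc onto the strip \(|\re z|<1\). A uniformly distributed point of the circle goes to \(\pm1+i\tau\), where \(\tau\) has density \(\beta\). The value of \(\Phi\) there is \(\mathcal U_\tau(M)\) or \(\mathcal U_\tau(M^\dagger)\). Hence Lemma~3 applies, and \(\|\Phi-\mathcal U_\tau(\sigma)\|_1\le\epsilon\) on the circle. By Eq.~(\ref{Eq::Drift}),
\begin{equation}
\begin{aligned}
\|\rho-\sigma\|_1&=\|\mathcal U_\tau(\rho)-\mathcal U_\tau(\sigma)\|_1\\
&\le|\tau|\epsilon+\|\rho-\Phi\|_1+\epsilon .
\end{aligned}
\end{equation}
Averaging over the circle gives \(K\epsilon\ln(2+1/\epsilon)\).

\textit{The entry \(d\).} By Eq.~(\ref{Eq::Elements}),
\begin{equation}
(\rho-\re M)_{ab}=-i\tanh(x_{ab}/2)\,(\im M)_{ab}.
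\end{equation}
Thus \(\|\rho-\sigma\|_1\le(1+\gamma)\epsilon\), where \(\gamma\) is the norm, with respect to \(\|\cdot\|_1\), of elementwise multiplication by
\begin{equation}
\tanh\frac{x_{ab}}2=\mathrm{sgn}(a-b)\Big[1-\frac{2\min(t_a,t_b)}{t_a+t_b}\Big].
\end{equation}
The fraction in the bracket is a positive semidefinite matrix with unit diagonal, being an elementwise product of two positive semidefinite matrices. The bracket therefore has multiplier norm at most \(2\). Next, group the pairs \(a\ne b\) by the leading binary digit in which \(a-1\) and \(b-1\) differ. This splits \(\mathrm{sgn}(a-b)\) into \(\lceil\log_2d\rceil\) multipliers. Each is a pinching followed by half the commutator with a diagonal sign matrix, so it has norm at most \(1\). Hence \(\gamma\le2\lceil\log_2d\rceil\).

\textit{The entry \(L\).} We use
\[
\tanh\frac x2=2\int_0^\infty\frac{\sin\xi x}{\sinh\pi\xi}\,d\xi .
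\]
Multiplication by \(\sin\xi x_{ab}\) is the map \((\mathcal U_\xi-\mathcal U_{-\xi})/2i\). Its norm is at most \(\min\{1,\xi L\}\), because \(\|[\ln T,X]\|_1\le L\|X\|_1\). Integration gives \(\gamma\le K\ln(2+L)\). \hfill\(\square\)

\section{The Hierarchy of Nonclassicality}\label{Sec::Hierarchy}

\subsection{Geometric Coherence}

We return to \(T=G^{1/2}\). For the fidelity, the orthonormal bound survives with \(\mathcal N\) in place of \(1+g\).

\medskip
\textbf{Theorem 5.} For every basis and every state,
\begin{equation}\label{Eq::Geo}
\Cg(\rho_{LO})\le1-\frac1{\mathcal N}\le\frac{(1+2\mu)g}{1+(1+2\mu)g}.
\end{equation}
The first inequality is attained for every circulant Gram matrix.

\medskip
\textbf{Proof.} Write \(\rho=\rho_{LO}\). Let \(R\) and \(R'\) be the diagonal matrices with \(R_{jj}=\sum_k|\bar\rho_{jk}|\) and \(R'_{kk}=\sum_j|\bar\rho_{jk}|\). Both have trace \(\mathcal N\). The Cauchy--Schwarz inequality gives
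\begin{equation}\label{Eq::Schur}
|\langle u|\rho_{BO}|v\rangle|^2\le\langle u|R|u\rangle\langle v|R'|v\rangle
\end{equation}
for all vectors \(u,v\). Hence \(\rho_{BO}=R^{1/2}JR'^{1/2}\) for some contraction \(J\).

Consider \(X=\rho^{1/2}\rho_{BO}\rho^{1/2}\). It has the same eigenvalues as \(T^{-1}\rho T\rho\), which is similar to \(WW^\dagger\) with \(W=T^{-1/2}\rho T^{1/2}\). These eigenvalues are therefore nonnegative, and
\begin{equation}
\sum_i\lambda_i(X)^{1/2}=\|W\|_1\ge\tr\,W=1 .
\end{equation}
We now use Weyl's inequality \(\sum_i|\lambda_i(X)|^{1/2}\le\tr|X|^{1/2}\) and H\"{o}lder's inequality \((\tr|AB|^{1/2})^2\le\|A\|_1\|B\|_1\)~\cite{Bhatia}. They give
\begin{equation}
\begin{aligned}
1&\le\|\rho^{1/2}R^{1/2}\|_1\,\|R'^{1/2}\rho^{1/2}\|_1\\
&\le\mathcal N\,[1-\Cg(\rho)] ,
\end{aligned}
\end{equation}
because \(R/\mathcal N\) and \(R'/\mathcal N\) are diagonal density matrices. The second inequality in Eq.~(\ref{Eq::Geo}) is Eq.~(\ref{Eq::N}).

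If \(G\) is circulant, take the uniform superposition of the \(|l_j\rangle\). Its L\"{o}wdin matrix commutes with \(T\), so \(\rho_{BO}=\rho_{LO}\), \(\mathcal N=d\) and \(\Cg=1-1/d\). \hfill\(\square\)

\medskip
The linear order at small \(g\) cannot be improved either. In an orthonormal basis, mixing \(|1\rangle\) with \((|2\rangle+|3\rangle)/\sqrt2\), the latter with probability \(p\), gives \(g=p\) and \(\Cg=p/2\).

\subsection{Trace-Distance Coherence}\label{Sec::Trace}

The trace distance determines how well any single measurement can tell a state from an incoherent one. For this distance, nonorthogonality costs a logarithm. Define
\begin{equation}
\Gamma(g,d,\kappa)=g\ln\big(2+\min\{d,\ln\kappa,1/g\}\big),
\end{equation}
with \(\Gamma=0\) at \(g=0\).

\medskip
\textbf{Theorem 6.} There are universal constants \(K,K'>0\) with the following properties.

(a) For every basis and every state, both \(\Ct(\rho_{LO})\) and \(\sum_j|\tilde\rho_{jj}-w_j|\) are at most \(K\,\Gamma(g,d,\kappa)\).

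(b) Let \(d\ge2\), \(\kappa\ge1\) and \(0<g\le1\). There is a basis of dimension at most \(d\) and Gram condition number at most \(\kappa\), and a state with genuine superposition \(g\), such that \(\Ct(\rho_{LO})\ge K'\,\Gamma(g,d,\kappa)\).

\medskip
\textbf{Proof.} (a) Take \(\sigma\) from Lemma~1 and apply Theorem~4 with \(\epsilon=2g\) and \(L=\frac12\ln\kappa\), letting \(\epsilon\to0\) if \(g=0\). This gives \(\|\rho_{LO}-\sigma\|_1\le K\Gamma\). By Eq.~(\ref{Eq::Sigma}), normalizing \(\sigma\) costs at most \(g\), and so does replacing \(\sigma_{jj}\) by \(w_j\).

(b) We weakly couple two nonorthogonal blocks. Work in \(\mathbb C^n\oplus\mathbb C^{n'}\). Let \(P\) project onto the first block, let \(P^\perp=\id-P\), and let \(|e\rangle,|f\rangle\) be the first standard vectors of the two blocks. Take \(S=S_1\oplus S_2>0\) such that \(S^2\) has unit diagonal. For \(0\le\eta\le1/13\), put
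\begin{equation}
\begin{aligned}
\Delta&=\eta|e\rangle\langle f|+\big(\sqrt{1-\eta^2}-1\big)|f\rangle\langle f| ,\\
V&=S(\id+\Delta),\qquad\hat\rho=P/n .
\end{aligned}
\end{equation}
The columns of \(V\) are unit vectors, and we take them as the basis. Since \(\Delta P=0\),
\begin{equation}
\rho_{BO}=V^{-1}\hat\rho V=\frac{P+\eta|e\rangle\langle f|}{n},\qquad g=\frac\eta n .
\end{equation}

The L\"{o}wdin vectors are the columns of the unitary polar factor \(U=\id+W\) of \(V\). We need an expansion of \(W\) that is uniform in \(S\), in the spirit of Ref.~\cite{Li}. Hermiticity of \(VU^\dagger\) and the identity \(W^\dagger=-W-W^\dagger W\) give
\begin{equation}
SW+WS=S(\Delta U^\dagger-W^\dagger W)-U\Delta^\dagger S .
\end{equation}
Choose an eigenbasis of \(S\) adapted to the blocks, with eigenvalues \(s_a\), and let \(\theta_{ab}=s_a/(s_a+s_b)\in(0,1)\). With \(\circ\) denoting the elementwise product in this basis,
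\begin{equation}\label{Eq::W}
W=\theta\circ(\Delta U^\dagger-W^\dagger W)-\theta^{\mathsf T}\circ(U\Delta^\dagger).
\end{equation}
As \(\|\Delta\|_2\le3\eta/2\), we get \(\|W\|_2\le3\eta+\|W\|_2^2\). This excludes the value \(\|W\|_2=1/2\). By continuity from \(\eta=0\), we have \(\|W\|_2<1/2\), and hence \(\|W\|_2\le6\eta\). Insert this bound into Eq.~(\ref{Eq::W}) and use \(nP\rho_{LO}P^\perp=PWP^\perp+PW^\dagger PWP^\perp\). The result is
\begin{equation}\label{Eq::Block}
\big\|P\rho_{LO}P^\perp-g\,\theta\circ(|e\rangle\langle f|)\big\|_2\le Kg\eta .
\end{equation}

Now let \(n'=n\), and let \(S_1=S_2\) be diagonal in the Fourier basis, with \(s_a\propto3^{-a}\) and \(\sum_{a=1}^ns_a^2=n\). Then \(S^2\) has unit diagonal, and the Gram matrix \(V^\dagger V\) has condition number at most \(9^n\). The nonzero block of \(\theta\circ(|e\rangle\langle f|)\) has the elements \(1/[n(1+3^{a-b})]\). We pair it with the matrix that has off-diagonal elements \(1/(b-a)\) and zero diagonal. The latter has norm at most \(\pi\) by Hilbert's inequality, so
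\begin{equation}
\begin{aligned}
\|\theta\circ(|e\rangle\langle f|)\|_1&\ge\frac1{\pi n}\sum_{k=1}^{n-1}\frac{n-k}{k}\,\frac{1-3^{-k}}{1+3^{-k}}\\
&\ge\frac{\ln n-1}{2\pi}.
\end{aligned}
\end{equation}
Removing the diagonal blocks does not increase the trace norm, so \(\Ct(\rho_{LO})\ge2\|P\rho_{LO}P^\perp\|_1\). The matrix in Eq.~(\ref{Eq::Block}) has rank at most \(n\). Therefore
\begin{equation}\label{Eq::Lower}
\Ct(\rho_{LO})\ge g\Big[\frac{\ln n-1}{\pi}-K\sqrt n\,\eta\Big].
\end{equation}

Let \(m=\min\{d,\ln\kappa,1/g\}\). If \(m\) exceeds a sufficiently large universal constant, choose \(n=\lfloor\sqrt m\rfloor\) and \(\eta=ng\). Then \(2n\le d\), \(9^n\le\kappa\) and \(\sqrt n\,\eta\le m^{-1/4}\), and Eq.~(\ref{Eq::Lower}) proves the claim. For smaller \(m\), take an orthonormal qubit basis and the state with diagonal elements \(1/2\) and off-diagonal elements \(g/2\), for which \(\Ct=g\). \hfill\(\square\)

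\medskip
Part (a) also compares two common population schemes. The L\"{o}wdin and Chirgwin--Coulson weights differ by at most \(Kg\ln(2+1/g)\) in total, however large or ill-conditioned the basis is.

The choice of coherence measure matters. In the construction above, take \(n=1\) and \(S_2^2=\id+\frac12(|f\rangle\langle u|+|u\rangle\langle f|)\), where \(|u\rangle\) is the uniform superposition of the other \(d-2\) standard vectors of the second block. The state is pure and \(\kappa<5\). By Eq.~(\ref{Eq::Block}),
\begin{equation}
\langle e|\rho_{LO}|u\rangle=\frac g2\Big[\frac1{1+\sqrt{3/2}}-\frac1{1+\sqrt{1/2}}\Big]+O(g^2).
\end{equation}
For all small \(g\), \(l_1[\rho_{LO}]\) is thus at least a constant times \(g\sqrt{d-2}\). No dimension-free analogue of Theorems~5 and~6 holds for the \(l_1\) coherence in the L\"{o}wdin basis.

\subsection{Discord and Entanglement}

Consider any number of subsystems. Define the discords \(D_{\mathrm{geo}}\) and \(D_{\mathrm{tr}}\) like \(\Cg\) and \(\Ct\), with \(\delta\) running over all states that are diagonal in some orthonormal product basis. Define \(E_{\mathrm{geo}}\) and \(E_{\mathrm{tr}}\) with \(\delta\) running over fully separable states. The generalized robustness of entanglement \(\mathcal R\) is the least \(t\) such that \(\hat\rho\le(1+t)\hat\delta\) for a fully separable state \(\hat\delta\).

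\medskip
\textbf{Corollary 7.} If \(\{|c_j\rangle\}\) is a tensor product of arbitrary local bases, then
\begin{gather}
E_{\mathrm{geo}}\le D_{\mathrm{geo}}\le\Cg(\rho_{LO})\le1-1/\mathcal N ,\\
E_{\mathrm{tr}}\le D_{\mathrm{tr}}\le\Ct(\rho_{LO})\le K\,\Gamma(g,d,\kappa),\\
\mathcal R\le\mathcal N-1\le3g .
\end{gather}
For a bipartite pure state, the minimum of \(\mathcal N-1\) over all such bases equals \(\mathcal R\).

\medskip
\textbf{Proof.} The Gram matrix is a tensor product, and so are its complex powers. Every rotated L\"{o}wdin basis is therefore an orthonormal product basis. The first two lines now follow from Theorems~5 and~6. Equation~(\ref{Eq::Schur}) implies \(\re\rho_{BO}\le(R+R')/2\), so Eq.~(\ref{Eq::Average}) gives
\begin{equation}
\rho_{LO}\le\mathcal N\int\beta(\tau)\,\mathcal U_\tau\Big(\frac{R+R'}{2\mathcal N}\Big)d\tau .
\end{equation}
The integral is a mixture of product states, which proves the third line. A pure state with squared Schmidt coefficients \(\lambda_i\) has \(1+\mathcal R=(\sum_i\sqrt{\lambda_i})^2\)~\cite{Steiner,HN}, and this equals \(\mathcal N\) in its Schmidt basis. \hfill\(\square\)

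\medskip
A discordant state thus carries genuine superposition \(g\ge D_{\mathrm{geo}}/3\) in every product basis, orthogonal or not. The product structure is necessary, since a Bell state has \(g=0\) in the Bell basis.

\subsection{Conversion into Coherence}

Call a channel a \textit{faithful conversion} if its output is diagonal exactly when its input has \(g=0\). Fix \(0<\tau\le1\) with \(\tau\ln\kappa\le\pi\), and define
\begin{equation}
\Lambda_\tau(\hat\rho)=\tfrac12\rho_{LO}\oplus\tfrac12\,\mathcal U_\tau(\rho_{LO}).
\end{equation}
This channel tosses a coin, records the result, and expresses the state in the basis \(\{|l_j\rangle\}\) or \(\{|l_j^\tau\rangle\}\) accordingly.

\medskip
\textbf{Theorem 8.} Let the basis be nonorthogonal.

(a) No channel with output dimension at most \(d\) is a faithful conversion.

(b) The channel \(\Lambda_\tau\) is a faithful conversion, and
\begin{equation}\label{Eq::Conversion}
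\frac{\tau\,g}{8d\sqrt\kappa}\le\Ct[\Lambda_\tau(\hat\rho)]\le K\,\Gamma(g,d,\kappa).
\end{equation}

(c) There is a channel \(\Lambda\) with finite output dimension such that \(l_1[\Lambda(\hat\rho)]=g\) for all \(\hat\rho\).

\medskip
\textbf{Proof.} (a) Taking the off-diagonal part of the output maps the \(d^2\)-dimensional real space of Hermitian operators into a space of dimension at most \(d^2-d\). The kernel has dimension at least \(d\). If the conversion is faithful, the kernel contains \(\id\). For any \(\hat X\) in the kernel and small \(t\), the state proportional to \(\id+t\hat X\) then has \(g=0\). So \(\hat X\) has a diagonal biorthogonal matrix. By Lemma~1, such operators form a space of dimension less than \(d\), a contradiction.

(b) The upper bound follows from Theorem~6 and Eq.~(\ref{Eq::Drift}), since \(\|\im\rho_{BO}\|_1\le2g\). For the lower bound, split \(\rho_0=\rho_{LO}\) and \(\rho_1=\mathcal U_\tau(\rho_{LO})\) into diagonal parts \(D_0,D_1\) and off-diagonal parts \(N_0,N_1\). Put \(\nu=\|N_0\|_2+\|N_1\|_2\), so that \(\nu\le2\Ct[\Lambda_\tau(\hat\rho)]\).

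The spectrum of the unitary \(U=T^{i\tau}\) lies in an arc of length at most \(\pi/2\). Hence \(|U_{jj}|\ge1/\sqrt2\). The diagonal of the identity \(\rho_0U=U\rho_1\) reads
\begin{equation}
(D_0-D_1)_{jj}\,U_{jj}=(UN_1-N_0U)_{jj},
\end{equation}
which yields \(\|\rho_1-\rho_0\|_2\le(1+\sqrt2)\nu\). In the eigenbasis of \(T\), the matrices \(\rho_{BO}-\rho_0\) and \(\rho_1-\rho_0\) are obtained from \(\rho_0\) by the multipliers \(e^{x}-1\) and \(e^{i\tau x}-1\), where \(|x|\le\frac12\ln\kappa\). In this range, \(|e^x-1|\le\sqrt\kappa\,|x|\) and \(|e^{i\tau x}-1|\ge0.9\,\tau|x|\). Therefore \(\|\rho_{BO}-\rho_0\|_2\le3\sqrt\kappa\,\nu/\tau\), and
\begin{equation}
g\le d\big(\|N_0\|_2+\|\rho_{BO}-\rho_0\|_2\big)\le4d\sqrt\kappa\,\nu/\tau .
\end{equation}

(c) Let \(N\) be the off-diagonal part of \(\rho_{BO}\), and let \(F_n\) be the unitary Fourier matrix of size \(n\). Extend linearly the map
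\begin{equation}
\Lambda(\hat\rho)=\frac1{2dn}\begin{pmatrix}\id&\lambda N\otimes F_n\\ \lambda N^\dagger\otimes F_n^\dagger&\id\end{pmatrix}.
\end{equation}
For \(n=1\), it is a trace-preserving and Hermiticity-preserving perturbation of the completely depolarizing channel, whose Choi matrix is positive definite. It is thus a channel for \(0<\lambda\le\lambda_0(G)\). The map for general \(n\) is obtained from it by appending a maximally mixed system and applying a controlled Fourier transform, so the same \(\lambda_0\) works. Finally, \(l_1[\Lambda(\hat\rho)]=\lambda\sqrt n\,g/d\). Choose \(n\) large and \(\lambda=d/\sqrt n\). \hfill\(\square\)

\medskip
Part (c) gives the conversion in its literal sense. However, the same construction produces any multiple of \(g\), because the \(l_1\) norm grows with the ancilla. Part (b) is the more informative answer: a state is free of genuine superposition exactly when it is incoherent in two suitably rotated L\"{o}wdin bases.

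\section{Outlook}

We have shown that genuine superposition bounds L\"{o}wdin coherence and, in product bases, discord and entanglement, with no assumption on the size or conditioning of the basis. The fidelity bound in terms of \(\mathcal N\) is attained, and the trace-distance bound for coherence has the optimal order in all three of its parameters. These results are inequalities between functions of a state. They do not assert that \(g\) is monotone under any particular class of operations.

Three questions remain open. First, we do not know whether \(\Cg(\rho_{LO})\le g/(1+g)\) continues to hold when some weights are negative or complex. Second, Theorem~6(b) shows that the logarithm is necessary in the L\"{o}wdin basis, but it may be avoidable for discord, where the orthonormal basis can depend on the state. Last, we have not optimized the constants in Theorem~4 or the dependence on \(d\) and \(\kappa\) in the lower bound of Eq.~(\ref{Eq::Conversion}). Sharp values would make these estimates more useful for molecular calculations.

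\end{document}
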